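# Exact solution and late-time phases of quantum quenches in the large-$n$ $O(n)$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether an isolated many-body system relaxes after a quench or keeps oscillating is seldom known beyond numerics. For the lattice $O(n)$ model at large $n$, integrability was recently used to argue that time averages follow a generalized Gibbs ensemble (GGE) and that a band-edge mode oscillates at every lattice spacing. Here we solve the dynamics in the thermodynamic limit, for quenches of any strength. The effective mass is given at all times by a Fredholm determinant. We prove that it approaches either a constant or an explicit elliptic function. In the first case correlations relax to the GGE; in the second the time-averaged mass lies strictly below the GGE mass. In $d\ge3$ a sharp threshold separates the two cases, and the oscillations disappear at a nonzero lattice spacing. We also obtain the late-time order parameter in closed form and show that its exponent is exactly $\beta=1/4$.

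---

*Introduction:* Isolated integrable systems are expected to lose memory of a quench through dephasing and to settle into a generalized Gibbs ensemble [1]. Interactions can defeat dephasing by locking a continuum of modes into a collective oscillation. Deciding which outcome occurs requires control of a nonlinear evolution for infinite times.

The $O(n)$ model at large $n$ is a standard testing ground for this question. Its dynamical transition, aging and coarsening have been studied numerically and through scaling or stationarity assumptions [2–8]. Simulations gave an order-parameter exponent $\beta=1/4$ [3,7]. Earlier work in field theory found empirical formulas for the late-time mass and field, described in Ref. [10] as presumably exact but unproven [9,10].

Giachetti, Solfanelli and Defenu [11] recently identified the large-$n$ equations with an integrable system of Neumann type [12,13]. From its conserved charges, an action-angle analysis and simulations, they concluded that the time-averaged mass equals its GGE value. They also concluded that a mode above the phonon band oscillates at every nonzero lattice spacing, and that $\beta=1/4$ is a crossover toward the thermal value $1/2$. Convergence to a late-time state was not proved, and the waveform was not determined.

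In this work we solve the dynamics and prove that convergence, for every quench. The solution confirms the GGE of Ref. [11] when the system relaxes, and it revises each of the three conclusions above.

Our method treats the effective mass as the potential of a Schrödinger operator in the time variable. Its link with Neumann-type systems is classical [13]. Rutkevich and Diehl applied inverse scattering to static large-$n$ problems and suggested quenches as a further application [14]. Reading late-time phases from the roots of a Lax determinant follows the theory of BCS quenches [15], where the reduction to a few collective modes is, to our knowledge, argued rather than proved. We obtain that step from the uncertainty relation and a theorem of Remling [16].

*The $O(n)$ model:* We consider $n$-component bosons on a $d$-dimensional cubic lattice with $N$ sites and spacing $a$,

$$H=\sum_{\mathbf j}\Big[\tfrac12\boldsymbol\Pi_{\mathbf j}^2+\tfrac r2\boldsymbol\Phi_{\mathbf j}^2+\tfrac{\lambda}{4n}(\boldsymbol\Phi_{\mathbf j}^2)^2\Big]+\frac1{2a^2}\sum_{\langle\mathbf j,\mathbf j'\rangle}(\boldsymbol\Phi_{\mathbf j}-\boldsymbol\Phi_{\mathbf j'})^2,\qquad\lambda>0 .$$

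The limits $n\to\infty$ and $N\to\infty$ are taken before $t\to\infty$. Modes are labeled by $E=\omega_{\mathbf k}^2\in[0,\Lambda]$, with $\Lambda=4d/a^2$ and normalized density of states $\rho(E)$. The mode amplitudes $\eta_E$ and the order parameter $\phi=\langle\Phi^1\rangle/\sqrt n$ obey the standard equations [3,4,11]

$$\ddot\eta_E=-(E+m^2)\eta_E,\qquad \ddot\phi=-m^2\phi,\qquad m^2=r+\lambda X,\qquad X=\phi^2+\int|\eta_E|^2\rho\,dE. \tag{1}$$

With $p_E=\dot\eta_E$ and $v=(\phi,\dot\phi)^T$, we collect the second moments in a matrix-valued measure,

$$d\Sigma_t=\big[\Gamma_E\,\rho(E)+vv^T\delta(E)\big]dE,\qquad \Gamma_E=\begin{pmatrix}|\eta_E|^2&\mathrm{Re}\,\eta_E^*p_E\\ \mathrm{Re}\,\eta_E^*p_E&|p_E|^2\end{pmatrix}. \tag{2}$$

We allow any initial data of this form with finite energy density that satisfy the uncertainty relation $\det\Gamma_E\ge1/4$. This includes ground states, thermal states, displaced fields and states prepared by a ramp. A subscript $0$ denotes an initial value.

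*Integrability:* For $z\notin[0,\Lambda]$ we introduce the Lax matrix

$$L(z,t)=\begin{pmatrix}A&B\\B&C\end{pmatrix}=\begin{pmatrix}1&0\\0&z+\frac{r+m^2}2\end{pmatrix}+\frac\lambda2\int\frac{d\Sigma_t(E)}{E-z}. \tag{3}$$

Equation (1) implies

$$\dot A=2B,\qquad \dot B=C-(z+m^2)A,\qquad \dot C=-2(z+m^2)B, \tag{4}$$

so $V(z)=\det L$ is conserved. This is the thermodynamic limit of the potential $V(u)$ of Ref. [11].

As shown in the End Matter, there are numbers $\mu\ge0$ and $u_+\ge u_-\ge\Lambda$ such that, on the real axis outside the band,

$$V(z)<0\iff z<-\mu\ \text{ or }\ u_-<z<u_+ . \tag{5}$$

We write $\Delta=u_+-u_-$. All these quantities are fixed by the initial state.

For a quench $r_-\to r$ from the ground state, one has $\Gamma_E=\mathrm{diag}(1/2\Omega_E,\Omega_E/2)$ with $\Omega_E^2=E+m_{\rm gs}^2$. Moreover $m_{\rm gs}^2=r_-+\lambda X_0$ and $m_{\rm gs}\phi_0=0$. Then $B_0=0$, and $V=A_0C_0$ with

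$$A_0=1-\frac{\lambda\phi_0^2}{2z}+\frac\lambda4\int\frac{\rho\,dE}{\Omega_E(E-z)},\qquad C_0=(z+m_{\rm gs}^2)A_0+r-r_- . \tag{6}$$

*Exact solution:* The modes solve the Schrödinger equation $[-\partial_t^2-m^2(t)]\eta=E\eta$. Although its potential is unknown, its spectral data on the half-line $t>0$ follow from the initial state alone. The Weyl function $M$ and the Neumann spectral measure $\sigma$ are given by

$$M(z)=\frac{B_0-\sqrt{-V}}{A_0},\qquad -\frac1{M(z)}=\int\frac{d\sigma(E)}{E-z}. \tag{7}$$

For a ground-state quench this reads $M^2=-z-m_{\rm gs}^2-(r-r_-)/A_0$.

Gelfand–Levitan inversion [17] then gives the mass at every time:

$$m^2(t)=2\,\partial_t^2\ln\det(1+F_t),\qquad f(s)=\int\cos(s\sqrt E)\Big[d\sigma(E)-\frac{\theta(E)\,dE}{\pi\sqrt E}\Big]. \tag{8}$$

Here $F_t$ acts on $L^2(0,t)$ with kernel $\frac12[f(s+s')+f(s-s')]$, and $\theta$ is the step function. No self-consistency condition is left to solve.

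*Late-time dynamics:* Let $R(z)=(z+\mu)(z-u_-)(z-u_+)$, and let $W=\sqrt{V/R}$ be the branch with $W\sim1/z$ at infinity. In terms of the Jacobi function $\mathrm{sn}$, with modulus $\kappa^2=\Delta/(u_++\mu)$, we define

$$\begin{aligned}u(t)&=u_+-\Delta\,\mathrm{sn}^2\big(\sqrt{u_++\mu}\;t,\kappa\big),\\ m_\infty^2(t)&=\mu+2u(t)-u_--u_+,\\ A_\infty(z,t)&=[z-u(t)]\,W(z).\end{aligned} \tag{9}$$

The entries $B_\infty$ and $C_\infty$ follow from Eq. (4). Our main result is that every trajectory approaches this orbit.

**Theorem 1.** *For every allowed initial state, every sequence $t_j\to\infty$ has a subsequence and a shift $t_0$ such that:*

1. *$m^2(t_j+t)\to m_\infty^2(t+t_0)$, uniformly for bounded $t$;*
2. *$\Sigma_{t_j+t}$ converges weakly to the measure with Lax matrix $L_\infty(z,t+t_0)$, and all equal-time two-point functions at fixed distance converge accordingly.*

There are therefore exactly two late-time behaviors. If $\Delta=0$, then $m^2(t)\to\mu$. If $\Delta>0$, the mass ends up oscillating between $\mu-\Delta$ and $\mu+\Delta$ with period $2\mathsf K(\kappa)/\sqrt{u_++\mu}$. We denote the complete elliptic integrals by $\mathsf K$ and $\mathsf E$.

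*Generalized Gibbs ensemble:* For $\Delta=0$ the limit is stationary:

$$A_\infty=\sqrt{\frac{V(z)}{z+\mu}},\qquad B_\infty=0,\qquad C_\infty=(z+\mu)A_\infty . \tag{10}$$

These are the GGE mode distribution and virial relation of Ref. [11], whose mass $m_{\rm gge}^2$ is our $\mu$. Theorem 1 proves that they are reached without time averaging and at finite lattice spacing.

For $\Delta>0$ the square root in Eq. (10) is imaginary on $(u_-,u_+)$, so it cannot describe any population of the band. The true time average of the mass is

$$\overline{m^2}=\mu-(u_++\mu)\Big[2-\kappa^2-\frac{2\mathsf E(\kappa)}{\mathsf K(\kappa)}\Big]<\mu . \tag{11}$$

Thus $\overline{m^2}=m_{\rm gge}^2$ holds if and only if the oscillations die out. For small amplitudes the deficit is $\Delta^2/[8(u_++\mu)]$, which is easily missed numerically. When $\mu=0$, the average squared mass is negative, and the long-wavelength modes are stabilized by the oscillation, as in Kapitza's pendulum.

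*Dynamical critical behavior:* Consider now time-reversal-invariant initial states, for which $\mathrm{Re}\,\eta_E^*p_E=\dot\phi=0$ at $t=0$. Define

$$r_c=-\frac\lambda2\Big[X_0+\int\frac{|p_E(0)|^2}{E}\rho\,dE\Big]\in[-\infty,0). \tag{12}$$

For gapped ground states this is the known critical point [2,5,11].

**Theorem 2.** *One has $\mu>0$ if and only if $r>r_c$. If $r<r_c$ and $\phi_0\ne0$, then $\phi$ never changes sign and, along the subsequences of Theorem 1,*

$$\phi^2(t_j+t)\to\phi_\infty^2\,\frac{u(t+t_0)}{\sqrt{u_-u_+}},\qquad \phi_\infty^4=\frac2\lambda\,\phi_0^2\,(r_c-r). \tag{13}$$

*In all other cases $\phi\to0$, and the late-time state has no condensate, that is, no point mass at $E=0$.*

For $\Delta=0$, Eq. (13) says simply that $|\phi(t)|\to\phi_\infty$. The exponent $\beta=1/4$ is therefore exact, at every lattice spacing and in every dimension where the transition exists. An ordered ground state has $\lambda\phi_0^2=r_{\rm gs}^c-r_-$, where $r_{\rm gs}^c$ is the equilibrium critical point. For such a state $r_c=(r_-+r_{\rm gs}^c)/2$.

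On the other side of the transition, for finite $r_c$,

$$r-r_c=\mu\Big[1+\frac\lambda2\int\frac{|p_E(0)|^2\,\rho\,dE}{E(E+\mu)}\Big]. \tag{14}$$

Since $\rho\sim E^{d/2-1}$ at small $E$, the exponent in $\sqrt\mu\sim(r-r_c)^\nu$ depends on the initial state:

- A gapped ground state has $|p_E|^2\to m_{\rm gs}/2$. In $d=3$ this gives the thermal value $\nu=1$, in agreement with Refs. [5,11].
- An ordered ground state has $|p_E|^2=\sqrt E/2$. In $d=3$ this gives $\mu\ln(1/\mu)\propto r-r_c$, so $\nu=1/2$ up to a logarithm.

Sciolla and Biroli [3] started from ordered states. Their exponents $(\beta,\nu)=(1/4,1/2)$ are thus asymptotic and do not cross over to thermal values. The value $\beta=1/2$ of Ref. [11] was extracted from the zero mode of a finite system with a symmetric initial state. When $N\to\infty$ is taken first, Theorem 2 excludes a condensate for such states.

If the fluctuation integrals are dropped, Eqs. (12)–(14) reduce to $\phi_\infty^4=\phi_0^2(2|r|/\lambda-\phi_0^2)$ and $\mu=r+\lambda\phi_0^2/2$. These are the two empirical relations of Refs. [9,10]. Our formulas give their exact lattice versions, including quantum and thermal fluctuations.

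*Weak-ergodicity breaking:* For a ground-state quench, $L(z,0)$ is diagonal, and both $A_0$ and $C_0$ increase for $z>\Lambda$. The edges $u_\pm$ are their zeros above the band, with a missing zero replaced by $\Lambda$. By Eq. (6), the two functions have no common zero when $r\ne r_-$. Hence the system relaxes if and only if

$$A_0(\Lambda^+)\ge0\quad\text{and}\quad r\ge r_{\rm osc}\equiv r_--(\Lambda+m_{\rm gs}^2)\,A_0(\Lambda^+). \tag{15}$$

Near the top of the band, $\rho\sim(\Lambda-E)^{d/2-1}$. For $d\le2$ this gives $A_0(\Lambda^+)=-\infty$, and every nonzero quench oscillates forever.

For $d\ge3$, $A_0(\Lambda^+)$ is finite. When it is positive, $r_{\rm osc}$ marks a second dynamical transition. Just below it, in $d=3$, the amplitude grows as

$$\Delta\simeq\left[\frac{16\pi\,(r_{\rm osc}-r)}{\lambda a^3\,\Omega_\Lambda}\right]^2, \tag{16}$$

while the angular frequency starts from the two-phonon edge $2\sqrt{\Lambda+\mu}$.

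*The quantum field theory limit:* For a symmetric ground state in $d\ge3$, the Supplemental Material shows that

$$A_0(\Lambda^+)\ge1-c_d\lambda a^3,\qquad c_d<\infty,\qquad c_3<0.029 . \tag{17}$$

At fixed $r$, $r_-$ and $\lambda$, condition (15) therefore holds for all sufficiently small $a$. The persistent oscillation vanishes identically before the continuum limit is reached.

As an example, take the quench in Fig. 2(b) of Ref. [11], with $d=3$, $\lambda=r_-=1$ and $r=-10$. On the cubic lattice it relaxes for all $a\le1$ and oscillates for all $a\ge1.13$. The simulations of Ref. [11] use a spherical (Debye) Brillouin zone, whose density of states does not vanish at the band edge. Theorem 1 applies there too, but $A_0(\Lambda^+)=-\infty$, which explains why oscillations were found at every $a$.

*Conclusions:* We have solved the quench dynamics of the large-$n$ lattice $O(n)$ model and classified its late-time behavior. The three numbers $\mu$, $u_-$ and $u_+$ decide whether the system relaxes, and they fix the waveform when it does not. The GGE mass is the time average only in the relaxing phase, and the order parameter vanishes with the nonthermal exponent $1/4$.

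Our proof gives no convergence rate, and it does not exclude a slow drift of the phase $t_0$. Equation (8) is a natural starting point for both questions. The limit $t\to\infty$ at fixed $N$ and the fate of the threshold under $1/n$ corrections also remain open.

## End Matter

### Conservation laws

Let $x,y,w$ be the entries $11$, $12$, $22$ of $\Gamma_E$. By Eq. (1),

$$\dot x=2y,\qquad\dot y=w-(E+m^2)x,\qquad\dot w=-2(E+m^2)y .$$

The matrix $vv^T$ obeys the same equations with $E=0$. Writing $E+m^2=(E-z)+(z+m^2)$ under the integrals in Eq. (3), and using $\partial_tm^2=2\lambda\int d\Sigma^{12}$, gives Eq. (4).

The energy density $\frac12\int[d\Sigma^{22}+(E+r)\,d\Sigma^{11}]+\lambda X^2/4$ is conserved. It bounds $X$ and $\int d\Sigma^{22}$, and therefore also $m^2$ and $\partial_tm^2$. The local solution given by Picard iteration thus extends to all real $t$, with uniform bounds. At large $z$,

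$$A=1-\frac{m^2-r}{2z}+O(z^{-2}),\qquad V=z+r+O(z^{-1}). \tag{18}$$

### Sign structure of $V$

For real $z$ outside the band, $\partial_zL$ is positive definite.

For $z<0$ we have $A\ge1$, and $V/A=\min_\xi\,(\xi,1)L(\xi,1)^T$ increases strictly from $-\infty$. We call its zero $-\mu$, and set $\mu=0$ if there is none.

For $z>\Lambda$, both eigenvalues of $L$ increase strictly and are eventually positive. Let $u_-$ (respectively $u_+$) be the infimum of the $z>\Lambda$ at which the larger (respectively smaller) eigenvalue is positive. Equation (5) follows.

For $\mathrm{Im}\,z>0$, the matrix $\mathrm{Im}\,L$ is positive definite. Hence $V=\det(\mathrm{Im}\,L)\,(\xi_1+i)(\xi_2+i)$ with $\xi_{1,2}$ real, and $V$ never lies in $[0,\infty)$. The principal root $S=\sqrt{-V}$ is therefore analytic in the upper half-plane.

### Weyl functions

For large negative $z$, we have $S>0$, and $A$ stays between two positive constants for all $t$. Define

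$$\psi_\pm=\sqrt A\,\exp\Big(\mp S\int_0^t\frac{ds}{A}\Big).$$

Their logarithmic derivatives are $g_\pm=(B\mp S)/A$. Equation (4) and $S^2=B^2-AC$ give $\dot g_\pm+g_\pm^2=-(z+m^2)$. So $\psi_\pm$ solve the Schrödinger equation, and they decay exponentially as $t\to\pm\infty$.

The Weyl functions $M_\pm=\pm\dot\psi_\pm/\psi_\pm$ and the diagonal Green function are therefore

$$M_\pm(z,t)=\frac{\pm B-S}{A},\qquad G(z,t)=\frac{-1}{M_++M_-}=\frac{A}{2S}. \tag{19}$$

By analyticity, these identities hold throughout the upper half-plane. Setting $t=0$ gives Eq. (7).

The Gelfand–Levitan theorem [17] recovers a continuous half-line potential $q$ from its Neumann spectral measure. With $F$ the kernel of Eq. (8), the equation $\mathcal K(t,s)+F(t,s)+\int_0^t\mathcal K(t,s')F(s',s)\,ds'=0$ has a unique solution, and $q=2\,\partial_t[\mathcal K(t,t)]$. Since $\mathcal K(t,t)=-\partial_t\ln\det(1+F_t)$ and $q=-m^2$, Eq. (8) follows. The integral defining $f$ converges absolutely, because $d\sigma/dE=\sqrt V/(\pi C_0)=[1+O(1/E)]/(\pi\sqrt E)$ at large $E$.

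### Proof of Theorem 1

We use the following result (Theorem 4.1 and Definition 3.1 in the arXiv version of Ref. [16], which builds on work of Breimesser and Pearson).

> Let $q$ be a bounded half-line potential with Weyl function $M$, and suppose that $q(t_j+\cdot)\to q_*$ locally uniformly for some $t_j\to\infty$. Then the Weyl functions of $q_*$ satisfy $M_+(E+i0,t)=-\overline{M_-(E+i0,t)}$ for all $t$ and for almost every $E$ at which $0<\mathrm{Im}\,M(E+i0)<\infty$.

**Step 1: the theorem applies on the whole band.** By Eq. (7), $A_0M^2-2B_0M+C_0=0$. At almost every $E\in(0,\Lambda)$, both $M$ and $L(z,0)$ have finite boundary values, and $\mathrm{Im}\,L=\frac{\pi\lambda}2\rho\,\Gamma_E$.

If $M(E+i0)$ were real, the imaginary part of the quadratic equation would give $(M,-1)\Gamma_E(M,-1)^T=0$. This is impossible, because the uncertainty relation makes $\Gamma_E$ positive definite. Hence $\mathrm{Im}\,M>0$ almost everywhere on the band.

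**Step 2: limit points.** By the uniform bounds, we can choose a subsequence along which $m^2(t_j+\cdot)\to m_*^2$ locally uniformly, $v(t_j)$ converges, and $\Sigma_{t_j}$ converges weakly.

The mode propagators from $t_j$ to $t_j+t$ converge uniformly in $E\in[0,\Lambda]$. Therefore $\Sigma_{t_j+t}\to\Sigma_*(t)$ weakly and $v(t_j+t)\to v_*(t)$ for every $t$. The limiting Lax matrix $L_*$ has the form (3), obeys Eq. (4) with $m_*^2$, and has determinant $V$. The derivation of Eq. (19) applies unchanged and gives $G_*=A_*/2S$.

**Step 3: the phase of $G_*$.** As a diagonal Green function, $G_*$ maps the upper half-plane into itself. Its boundary phase is known almost everywhere:

- On the band, it is $\pi/2$, by Step 1 and Remling's theorem.
- Outside the band where $V>0$, it is $\pi/2$, since $A_*$ is real and $S$ is imaginary.
- For $z<-\mu$, it is $0$, since $A_*$ and $S$ are positive.
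- On $(u_-,u_+)$, $S$ is positive and $A_*$ increases with $z$. So there is a point $u_*(t)\in[u_-,u_+]$ such that the phase is $\pi$ to its left and $0$ to its right.

By the exponential Herglotz representation, the boundary phase determines such a function up to a positive constant; Ref. [16] uses this standard argument for the case without a gap. The constant is fixed by $G_*\sim1/(2\sqrt{-z})$ as $z\to-\infty$. Thus

$$G_*=\frac{u_*-z}{2\sqrt{-R}},\qquad A_*=(z-u_*)\,W .$$

Comparing the $1/z$ term with Eq. (18) gives $m_*^2=\mu+2u_*-u_--u_+$. In particular, $u_*$ is twice differentiable.

**Step 4: the motion of $u_*$.** Equation (4) gives

$$B_*=-\tfrac12\dot u_*W,\qquad C_*=\big[(z+m_*^2)(z-u_*)-\tfrac12\ddot u_*\big]W . \tag{20}$$

The condition $\det L_*=V=RW^2$ becomes the polynomial identity

$$R(z)=(z-u_*)\big[(z+m_*^2)(z-u_*)-\tfrac12\ddot u_*\big]-\tfrac14\dot u_*^2 . \tag{21}$$

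Evaluating it and its $z$-derivative at $z=u_*$, we find

$$\dot u_*^2=-4R(u_*),\qquad\ddot u_*=-2R'(u_*).$$

For $\Delta=0$, $u_*$ is constant. For $\Delta>0$, the second equation prevents $u_*$ from resting at a turning point. The only solutions in $[u_-,u_+]$ are then the time translates of $u(t)$ in Eq. (9).

**Step 5: correlation functions.** An equal-time two-point function at distance $\mathbf x$ is the integral of an entry of $\Sigma_t$ against the average of $\cos(\mathbf k\cdot\mathbf x)$ over the shell $\omega_{\mathbf k}^2=E$. This average is bounded, and it is continuous except at finitely many van Hove energies inside the band.

The initial measure has no point mass at any such $E$, so $(z-E)^2V\to0$ as $z\to E+i0$. Since $L_*$ equals $W$ times a polynomial in $z$, the measure $\Sigma_*$ has no point mass there either. Weak convergence therefore implies convergence of the correlation functions. ∎

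### Time average

For $\Delta>0$, Theorem 1 shows that the mean of $m^2$ over a late window of one period tends to the mean of $m_\infty^2$. The equality in Eq. (11) then follows from $\overline{\mathrm{sn}^2}=(\mathsf K-\mathsf E)/(\kappa^2\mathsf K)$.

For the strict inequality, note that the time spent near $u$ is proportional to $[(u-u_-)(u_+-u)]^{-1/2}(u+\mu)^{-1/2}$. The first factor is symmetric about the midpoint of $[u_-,u_+]$, and the second is strictly decreasing. Hence $2\bar u<u_-+u_+$.

## Supplemental Material

### Proof of Theorem 2

Here $V=A_0C_0$, with $A_0\ge1$ for $z<0$ and $C_0(0^-)=r-r_c$. Therefore $\mu>0$ exactly when $r>r_c$. Subtracting $C_0(-\mu)=0$ from $C_0(0^-)$ gives Eq. (14).

**The condensate.** Let $\alpha=\lim_{z\to0^-}zW\ge0$. By dominated convergence, $-zA_0\to\lambda\phi_0^2/2$ and $zC_0\to0$. If $\mu>0$, then $R(0)\neq0$, so $\alpha=0$. If $\mu=0$, then $R\simeq zu_-u_+$, and

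$$\alpha^2=\frac{\lambda\phi_0^2\,(r_c-r)}{2u_-u_+}. \tag{22}$$

The point mass of $\Sigma_*$ at $E=0$ is $(2/\lambda)\lim_{z\to0^-}(-z)L_*$. Since $\Sigma_t-vv^T\delta(E)$ is a positive measure, its limit is positive too, and

$$v_*v_*^T\le\Sigma_*(\{0\}). \tag{23}$$

If $\alpha=0$, there is no point mass and $v_*=0$. This proves the last statement of the theorem.

Suppose now that $\alpha>0$, which means $r<r_c$ and $\phi_0\ne0$. Equation (21) at $z=0$ reads $u_*(m_*^2u_*+\ddot u_*/2)=\dot u_*^2/4$. Combined with Eq. (20), it gives

$$\Sigma_*(\{0\})=\frac{2\alpha}\lambda\,hh^T,\qquad h=\Big(\sqrt{u_*},\ \frac{\dot u_*}{2\sqrt{u_*}}\Big)^T .$$

By Eq. (23), $v_*=c\,h$ with $c^2\le2\alpha/\lambda$.

**The matching lower bound.** We must still rule out that part of the condensate is carried by modes with $E\to0$ instead of by $\phi$. Define

$$Q(z,t)=A\dot\phi^2-2B\phi\dot\phi+C\phi^2 .$$

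This function increases with $z$ for $z<0$. Equations (1) and (4) give

$$\partial_tQ=2z\,\phi\,(A\dot\phi-B\phi).$$

The point mass $vv^T$ cancels in $A\dot\phi-B\phi$. By dominated convergence, $\partial_tQ\to0$ as $z\to0^-$, and it is uniformly bounded for $-1<z<0$. So $Q(0^-,t)$ is conserved, and for all $z<0$ and all $t$,

$$Q(z,t)\le\phi_0^2(r-r_c)=-\frac{2\alpha^2u_-u_+}{\lambda}<0 . \tag{24}$$

In particular $\phi$ never vanishes, since $\phi=0$ would give $Q=A\dot\phi^2\ge0$.

The bound (24) passes to the limit $Q_*$. Inserting $v_*=ch$ and Eq. (20) into the identity $AQ=(A\dot\phi-B\phi)^2+V\phi^2$, we obtain

$$Q_*=\frac{c^2W}{z-u_*}\Big[\frac{z^2\dot u_*^2}{4u_*}+u_*R\Big]\ \xrightarrow{\ z\to0^-\ }\ -c^2\alpha\,u_-u_+ .$$

Comparison with Eq. (24) gives $c^2\ge2\alpha/\lambda$. Hence $\phi_*^2=2\alpha u_*/\lambda$, which by Eq. (22) is Eq. (13). ∎

### Onset of the oscillations

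In $d=3$, $\rho\simeq a^3\sqrt{\Lambda-E}/4\pi^2$ near the band edge. Using $|p_E|^2=\Omega_E/2$ and $\int_0^\infty s\,dy/[\sqrt y\,(y+s)]=\pi\sqrt s$, we find

$$C_0(\Lambda+s)=r-r_{\rm osc}+\frac{\lambda a^3\Omega_\Lambda}{16\pi}\sqrt s+O(s).$$

For $A_0(\Lambda^+)>0$ we have $u_-=\Lambda$, and the zero of this expression is $s=\Delta$. This gives Eq. (16).

### Bounds on the threshold

Set $\varepsilon=a^2E\in[0,4d]$, and let $\langle\cdot\rangle$ denote the Brillouin-zone average. Since $\Omega_E\ge\sqrt\varepsilon/a$, Eq. (6) with $\phi_0=0$ gives Eq. (17), with

$$c_d=\frac14\Big\langle\frac1{\sqrt\varepsilon\,(4d-\varepsilon)}\Big\rangle=\frac1{16d}\Big\langle\frac1{\sqrt\varepsilon}+\frac{\sqrt\varepsilon}{4d-\varepsilon}\Big\rangle\le\frac{\sqrt I+\sqrt{4d}\,I}{16d},\qquad I=\langle\varepsilon^{-1}\rangle .$$

The last step uses the Cauchy–Schwarz inequality and the symmetry $\varepsilon\leftrightarrow4d-\varepsilon$. The integral $I$ is finite for $d\ge3$. In $d=3$, Watson's value $I=0.2527\ldots$ [18] gives $c_3<0.029$.

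Finally, take $d=3$, $\lambda=r_-=1$ and $r=-10$. The ground-state equation gives $1\le m_{\rm gs}^2\le3/2$.

- For $a\le1$, we have $A_0(\Lambda^+)>0.971$ and $r_{\rm osc}<1-12\times0.971<-10$. The system relaxes.
- For $a\ge1.13$, the bound $A_0(\Lambda^+)\le1$ gives $r_{\rm osc}\ge1-(12/a^2+3/2)>-10$. Condition (15) fails, and the system oscillates.
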